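\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Hilbert's 17\textsuperscript{th} problem in low degree by Tsen's method]
{Hilbert's 17\textsuperscript{th} problem in low degree\\ by Tsen's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pfister, $2^n$ squares of rational functions suffice to represent a positive semidefinite polynomial in $n$ variables over a real closed field. Benoist lowered this number to $2^n-1$ in degree $d\leq 2n-2$, and in degree $d=2n$ when $n$ is even, $3$ or $5$.

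We give a short proof of his theorem, which applies uniformly to all $n\geq 2$ and $d\leq 2n$. It combines an explicit topological cycle with Tsen's counting argument, carried out to the second coefficient of a Hilbert polynomial.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Sums of squares in low degree}

Fix a real closed field $\R$, and set $\C:=\R(i)$ with $i^2=-1$. A polynomial $f\in\R[X_1,\dots,X_n]$ is positive semidefinite if it takes no negative value on $\R^n$. It is then a sum of squares in $\R(X_1,\dots,X_n)$ by Artin \cite{Artin}, and a sum of $2^n$ squares by Pfister \cite{Pfister17}. Benoist \cite[Theorem 0.1]{Benoist} proved that one square can be saved if the degree $d$ of $f$ is at most $2n-2$, or if $d=2n$ and $n$ is even, $3$ or $5$. The purpose of this note is to give a simple proof of this result, in the following stronger form.

\begin{thm}\label{main}
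Let $n\geq 2$. Every positive semidefinite $f\in\R[X_1,\dots,X_n]$ of degree $d\leq 2n$ is a sum of $2^n-1$ squares in $\R(X_1,\dots,X_n)$.
\end{thm}

For $n=1$, Benoist's statement only says that nonnegative constants are squares, so Theorem \ref{main} implies his theorem in full. It also covers the case where $n\geq 7$ is odd and $d=2n$, which is left open in \cite{Benoist}.

\subsection{Earlier proofs}

The case $n=2$ is due to Hilbert \cite{Hilbert}, and its degree bound is sharp by Cassels, Ellison and Pfister \cite{CEP}. Colliot-Th\'el\`ene \cite{CTrat,CTNL} explained both facts through the geometry of the double cover $Y$ of $\PP^n_{\R}$ with affine equation $z^2+f=0$. Benoist works with the same variety in any dimension. Using Voevodsky's proof of the Milnor conjecture, he reduces the problem to the vanishing of $\omega^n$ in $H^n(\R(Y),\mathbb{Z}/2)$, where $\omega$ is the class of $-1$. We keep this reduction.

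To prove the vanishing, he relates it to the coniveau of $\omega^{n+1}$ by means of $2$-adic Bloch--Ogus theory and the rational connectedness of $Y$. He estimates this coniveau by a deformation to the Fermat equation, supplemented for $n=3$ and $5$ by computations on quadrics and by a study of the lines on $Y$. A specialization argument then deals with singular $Y$.

Benoist and Wittenberg \cite[\S 1.3]{BWWu} have since proved the generic vanishing of $\omega^n$ on all smooth proper geometrically uniruled $n$-folds without real points, provided that $n$ is even or equal to $3$. They use Wu relations and, for $n=3$, Bloch--Ogus theory and Voisin's theorem on the integral Hodge conjecture. For odd $n\geq 5$, their result depends on a coniveau hypothesis. Further cases in dimensions $5$ and $7$ are treated by P.~Wu \cite[\S 8.5]{Wu}.

Our proof of the vanishing uses none of these tools. Its only deep input is Voevodsky's theorem, which the reduction already requires. It does not depend on the parity of $n$, and it applies directly when $Y$ is singular.

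\subsection{Outline of the proof}

There are two steps. Over a real point where $f>0$, the coordinate $z$ is purely imaginary. The inverse image of $\R^n$ in the smooth locus of $Y(\C)$ thus consists of two conjugate halves. The first step is to observe that each half defines an unramified class $\gamma\in H^n(\C(Y),\mathbb{Z}/2)$ whose transfer to $\R(Y)$ is $\omega^n$. This holds in every degree $d$, as soon as $n\geq 2$.

The second step is to show that $\gamma=0$. This class corresponds to a Pfister form of rank $2^n$ over $\C(Y)$, which we must prove to be isotropic. The Tsen--Lang theorem \cite{Lang} requires rank $>2^n$: in rank $2^n$, the numbers of unknowns and of equations that it compares have the same leading term. Because $\gamma$ is unramified, we can compare the next terms, and the unknowns outnumber the equations if $d\leq 2n$.

Several ingredients are classical. The cohomology class of the real locus is a standard tool in real algebraic geometry (see \cite[\S 1]{BW} and the work of van Hamel cited there). So is the extension of an unramified quadratic form to a sheaf (see \cite{CTSansuc}). For uniruled threefolds, the vanishing of top-degree unramified cohomology is a theorem of Colliot-Th\'el\`ene and Voisin \cite[Th\'eor\`eme 1.2]{CTV}, whose proof rests on Hodge theory. As far as we know, the new points are the use of $\gamma$ and the counting argument that shows its vanishing.

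\subsection{Plan of the paper}

Section \ref{s1} states the known results on which we rely. Section \ref{s2} contains the counting argument, and section \ref{s3} the construction of $\gamma$. Theorem \ref{main} is deduced in paragraph \ref{parproof}. The last paragraph \ref{parelem} is not needed for it. There we show that the case $d\leq 2n-2$ also has a proof without any cohomology.

\section{Symbols and semi-algebraic cohomology}\label{s1}

All cohomology groups have coefficients in $\mathbb{Z}/2$. The cohomology of a field or of a scheme is its \'etale cohomology.

\subsection{Symbols and Pfister forms}\label{parsymbols}

Let $k$ be a field of characteristic $0$. Elements $a_1,\dots,a_j\in k^*$ define a symbol $(a_1,\dots,a_j)\in H^j(k)$, the cup-product of their classes in $H^1(k)=k^*/k^{*2}$. They also define a $j$-fold Pfister form
$$\pf{a_1,\dots,a_j}:=\langle 1,-a_1\rangle\otimes\dots\otimes\langle 1,-a_j\rangle.$$
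We set $\omega:=(-1)$. The Pfister form attached to $\omega^j$ is the sum of $2^j$ squares.

A Pfister form $q$ is hyperbolic if it is isotropic, and satisfies $cq\simeq q$ for each of its nonzero values $c$ \cite[Chapter X, \S 1]{Lam}. The next statement combines Voevodsky's isomorphism $K^M_j(k)/2\simeq H^j(k)$ \cite[Corollary 7.4]{Voevodsky} with results of Elman and Lam \cite[\S\S 3--4]{ElmanLam}.

\begin{thm}[Voevodsky, Elman--Lam]\label{milnor}
Let $j\geq 1$.
\begin{enumerate}[(i)]
\item The group $H^j(k)$ is generated by symbols.
\item Two symbols in $H^j(k)$ are equal if and only if their Pfister forms are isometric. In particular, a symbol is zero if and only if its Pfister form is hyperbolic.
\item Let $q$ and $q'$ be anisotropic $j$-fold Pfister forms. If $q\perp -q'$ has Witt index $\geq 2^{j-1}$, one can write $q\simeq\pf{a_1,\dots,a_{j-1},b}$ and $q'\simeq\pf{a_1,\dots,a_{j-1},b'}$.
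\end{enumerate}
\end{thm}

We recall a well-known consequence.

\begin{cor}\label{symbol}
If $k$ has transcendence degree $n\geq 1$ over $\C$, every element of $H^n(k)$ is a symbol.
\end{cor}

\begin{proof}
By (i), it suffices to consider a sum of two nonzero symbols, with Pfister forms $q$ and $q'$. By the Tsen--Lang theorem \cite{Lang}, forms of rank $>2^n$ over $k$ are isotropic. Hence $q\perp -q'$, which has rank $2^{n+1}$, has Witt index $\geq 2^{n-1}$. By (iii) and (ii), the sum is a symbol $(a_1,\dots,a_{n-1},bb')$.
\end{proof}

Let $\cO$ be a discrete valuation ring with fraction field $k$ and residue field $\kappa$ of characteristic $0$. The residue map $H^j(k)\to H^{j-1}(\kappa)$ vanishes on the image of $H^j(\Spec\cO)$. It sends $(u_1,\dots,u_{j-1},t)$ to $(\bar u_1,\dots,\bar u_{j-1})$ if the $u_l$ are units and $t$ is a uniformizer \cite[\S 3]{CTpurity}.

\subsection{Cohomology over a real closed field}\label{parsa}

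Spaces, manifolds, maps and their cohomology are understood in the semi-algebraic sense over $\R$, for which we refer to \cite{Delfs} and \cite[\S 1.1]{BW}. Over the real numbers, this is singular cohomology. Set $G:=\Gal(\C/\R)$. Besides homotopy invariance, we use three standard facts.

\begin{enumerate}[(a)]
\item \emph{Comparison.} Let $V$ be a quasi-projective variety over $\R$ with $V(\R)=\varnothing$. There are functorial isomorphisms $H^j(V_{\C})\simeq H^j(V(\C))$ and $H^j(V)\simeq H^j(V(\C)/G)$. The second one sends $\omega$ to the class of the double covering $V(\C)\to V(\C)/G$. See \cite[Corollary 15.3.1]{Scheiderer} and \cite[\S\S 1.1.1--1.1.3]{BW}.
\item \emph{Classes of submanifolds.} A closed submanifold $T$ of codimension $j$ of a manifold $M$ has a class $[T]\in H^j(M)$, given by the Thom isomorphism. It is additive on disjoint unions. If a map of manifolds $\mu:M'\to M$ is a submersion along $\mu^{-1}(T)$, then $\mu^*[T]=[\mu^{-1}(T)]$.
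\item \emph{Transfer.} An unramified double covering $p:\widetilde M\to M$ has a transfer map $p_*:H^j(\widetilde M)\to H^j(M)$, which commutes with base change. For the covering of $\PP^n(\R)$ by the sphere $\mathbb{S}^n$, the transfer of the class of a point is the generator of $H^n(\PP^n(\R))$, that is, the $n$-th power of the class of the covering.
\end{enumerate}

\section{Unramified cohomology in top degree}\label{s2}

In this section, $X$ is a normal integral projective variety of dimension $n\geq 2$ over $\C$, with an ample line bundle $\cO_X(1)$. We write its Hilbert polynomial as
\begin{equation}\label{hilb}
\chi(\cO_X(N))=aN^n+bN^{n-1}+O(N^{n-2}).
\end{equation}
A class in $H^n(\C(X))$ is said to be \emph{unramified on $X$} if its residue along every prime divisor of $X$ is zero. We will prove:

\begin{prop}\label{vanish}
If $b>0$, every class $\gamma\in H^n(\C(X))$ that is unramified on $X$ is zero.
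\end{prop}

Fix such a class $\gamma$. It is a symbol by Corollary \ref{symbol}. Let $q$ be its Pfister form and $r:=2^n$ the rank of $q$.

\subsection{Unimodular lattices}

If $D\subset X$ is a prime divisor, a subscript $D$ denotes the stalk at its generic point. An $\cO_{X,D}$-lattice in a quadratic space over $\C(X)$ is \emph{unimodular} if the Gram matrix of one of its bases has entries in $\cO_{X,D}$ and determinant in $\cO_{X,D}^*$.

\begin{lem}\label{local}
For every prime divisor $D$, the form $q$ has a unimodular $\cO_{X,D}$-lattice.
\end{lem}

\begin{proof}
The entries of a symbol may be permuted and multiplied by squares, and $(u,v)=(-uv,v)$. We may thus write $\gamma=(u_1,\dots,u_{n-1},t)$, where the $u_l$ are units of $\cO_{X,D}$ and $t$ is a unit or a uniformizer. Set $\rho:=\pf{u_1,\dots,u_{n-1}}$. By Theorem \ref{milnor} (ii), $q\simeq\rho\perp -t\rho\simeq\rho\perp -t^{-1}\rho$. If $t$ is a unit, the standard lattice is unimodular.

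Otherwise, the residue $(\bar u_1,\dots,\bar u_{n-1})$ of $\gamma$ is zero, so the reduction $\bar\rho$ of $\rho$ is hyperbolic. Let $2s$ be its rank, and let $\Lambda\subset\cO_{X,D}^{2s}$ be the inverse image of an $s$-dimensional totally isotropic subspace of $\bar\rho$. The Gram matrix of $\rho$ on $\Lambda$ is divisible by $t$. Its determinant has valuation $2s$, because $\Lambda$ has colength $s$. Hence $\Lambda$ is unimodular for $-t^{-1}\rho$, and $\cO_{X,D}^{2s}\oplus\Lambda$ is unimodular for $q$.
\end{proof}

\begin{lem}\label{sheaf}
There exist a torsion-free coherent sheaf $\cE$ on $X$ and a quadratic form $\cE\to\cO_X$ with generic fiber $q$, such that
\begin{equation}\label{hilbE}
\chi(\cE(N))=r\,\chi(\cO_X(N))+O(N^{n-2}).
\end{equation}
\end{lem}

\begin{proof}
Since $n\geq 2$, the determinant of $q$ is a square. We may therefore view $q$ as a form on $\C(X)^r$ whose Gram matrix has determinant $1$. The lattice $\cO_{X,D}^r$ is unimodular for all but finitely many $D$, and we then set $\Lambda_D:=\cO_{X,D}^r$. For the remaining $D$, let $\Lambda_D\subset\C(X)^r$ be a unimodular lattice given by Lemma \ref{local}. Comparing Gram determinants shows that, for every $D$,
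\begin{equation}\label{volume}
\Lambda_D=g_D\,\cO_{X,D}^r\quad\text{for a matrix $g_D$ with }\det(g_D)\in\cO_{X,D}^*.
\end{equation}

Choose an effective Cartier divisor $A$ such that $\Lambda_D\subset\cO_X(A)^r_D$ for all $D$, with equality if $D$ is not a component of $A$. Let $\cE\subset\cO_X(A)^r$ be the coherent subsheaf of sections that lie in $\Lambda_D$ at the generic point of each component $D$ of $A$. Then $\cE_D=\Lambda_D$ for all $D$. The value of $q$ on a local section of $\cE$ is regular in codimension $1$, hence regular because $X$ is normal.

The sheaves $\cO_X(A)^r/\cE$ and $\cO_X(A)^r/\cO_X^r$ are supported on $A$. By (\ref{volume}), they have the same length $\ell_D$ at the generic point of each component $D$ of $A$. Both of their Hilbert polynomials are thus of the form
$$\sum_D\ell_D\deg(D)\,\frac{N^{n-1}}{(n-1)!}+O(N^{n-2}),$$
and (\ref{hilbE}) follows from the additivity of $\chi$.
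\end{proof}

\subsection{A counting argument}

\begin{proof}[Proof of Proposition \ref{vanish}]
The form of Lemma \ref{sheaf} induces homogeneous quadratic maps of $\C$-vector spaces
$$q_N:H^0(X,\cE(N))\to H^0(X,\cO_X(2N)).$$
For $N\gg 0$, Serre vanishing, (\ref{hilb}) and (\ref{hilbE}) give
\begin{align*}
\dim H^0(X,\cE(N))&=2^naN^n+2^{n}bN^{n-1}+O(N^{n-2}),\\
\dim H^0(X,\cO_X(2N))&=2^naN^n+2^{n-1}bN^{n-1}+O(N^{n-2}).
\end{align*}
As $b>0$, the source of $q_N$ has larger dimension than its target when $N$ is large. Since $\C$ is algebraically closed, $q_N$ vanishes on a nonzero section. This section is nonzero at the generic point because $\cE$ is torsion-free. Hence $q$ is isotropic, therefore hyperbolic, and $\gamma=0$ by Theorem \ref{milnor} (ii).
\end{proof}

\section{A cohomology class on the double cover}\label{s3}

In this section, $n\geq 2$ and $f\in\R[X_1,\dots,X_n]$ is a squarefree positive semidefinite polynomial of degree $2m>0$. Its homogenization $F\in\R[X_0,\dots,X_n]$ is squarefree over $\C$, and nonnegative on $\R^{n+1}$ by continuity.

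\subsection{The double cover}

Let $Y:=\{Z^2+F=0\}\subset\PP(1,\dots,1,m)$, let $\pi:Y\to\PP^n_{\R}$ be the projection, and let $U\subset Y$ be the smooth locus. Over the chart $\{X_j\neq 0\}$, the variety $Y$ has equation $z_j^2+F/X_j^{2m}=0$, where $z_j:=Z/X_j^m$. We set $U_j:=U\cap\{X_j\neq 0\}$ and $x_l:=X_l/X_0$.

\begin{lem}\label{cover}
\leavevmode
\begin{enumerate}[(i)]
\item The variety $Y_{\C}$ is integral and normal.
\item If $y\in U_j(\C)$ and $\pi(y)\in\PP^n(\R)$, then $z_j(y)\in i\R^*$ and $\pi$ is \'etale at $y$. In particular, $U(\R)=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $Y_{\C}$ is integral because $-F$ is not a square. Its singular locus is $\{Z=F=dF=0\}$, which has codimension $\geq 2$ because $F$ is squarefree. Being locally a hypersurface, $Y_{\C}$ is normal by Serre's criterion.

A real zero of $F$ is a minimum of $F$, so $dF$ vanishes there and the point of $Y$ above it is singular. In (ii), we thus have $F(\pi(y))>0$. Hence $z_j(y)^2<0$, and $\pi(y)$ is not on the branch locus.
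\end{proof}

\subsection{An unramified class}

By Lemma \ref{cover} (ii), $T:=U(\C)\cap\pi^{-1}(\PP^n(\R))$ is a closed submanifold of codimension $n$ of $U(\C)$, and
$$T_j:=\{y\in T\cap U_j(\C)\mid \Ima z_j(y)>0\}$$
is open and closed in $T\cap U_j(\C)$. Using facts (a) and (b) of paragraph \ref{parsa}, we define
$$\gamma_j:=[T_j]\in H^n(U_j(\C))=H^n(U_{j,\C}).$$
Let $\gamma\in H^n(\C(Y))$ be the restriction of $\gamma_0$ to the generic point.

\begin{prop}\label{unram}
The class $\gamma$ is unramified on $Y_{\C}$.
\end{prop}

\begin{proof}
The complement of $U_0\cup U_1$ in $Y$ has codimension $\geq 2$. It thus suffices to prove that $\gamma_0$ and $\gamma_1$ agree on $W:=(U_0\cap U_1)(\C)$, for then $\gamma$ extends to a neighbourhood of the generic point of every prime divisor.

On $W$, one has $z_0=x_1^mz_1$, and $x_1$ is real on $T\cap W$. If $m$ is even, it follows that $T_0\cap W=T_1\cap W$. If $m$ is odd, the symmetric difference of these two sets is the part of $T\cap W$ where $x_1<0$. This is the inverse image of the closed submanifold $\Pi:=\R_{<0}\times\R^{n-1}$ under $\pi:W\to\C^*\times\C^{n-1}$. As $\pi$ is \'etale along $T$, fact (b) gives
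$$\gamma_0|_W+\gamma_1|_W=\pi^*[\Pi].$$
But $\C^*\times\C^{n-1}$ has the homotopy type of a circle and $n\geq 2$, so $[\Pi]=0$.
\end{proof}

\subsection{Its transfer}

Since $U_0(\R)=\varnothing$, the quotient map $p:U_0(\C)\to U_0(\C)/G$ is an unramified double covering. Its class is $\omega$ by fact (a).

\begin{prop}\label{transfer}
One has $p_*\gamma_0=\omega^n$ in $H^n(U_0(\C)/G)=H^n(U_0)$.
\end{prop}

\begin{proof}
By Lemma \ref{cover} (ii), the vector $v:=(\Ima x_1,\dots,\Ima x_n,\Ima z_0)$ does not vanish on $U_0(\C)$. The map
$$\mu:=v/\|v\|:U_0(\C)\to\mathbb{S}^n$$
satisfies $\mu(\bar y)=-\mu(y)$. It therefore exhibits $p$ as a base change of $\mathbb{S}^n\to\PP^n(\R)$.

The fiber of $\mu$ over $P:=(0,\dots,0,1)$ is $T_0$. Near this fiber, $\mu$ is given in a chart of $\mathbb{S}^n$ by the functions $\Ima x_l/\Ima z_0$. As $x_1,\dots,x_n$ are local complex coordinates at the points of $T_0$, the map $\mu$ is a submersion there. So $\gamma_0=\mu^*[P]$ by fact (b), and $p_*\gamma_0=\omega^n$ by fact (c).
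\end{proof}

\section{Proof of the main theorem}\label{s4}

Set $K:=\R(X_1,\dots,X_n)$, and let $\varphi:=\langle 1,1\rangle^{\otimes n}$ be the sum of $2^n$ squares.

\subsection{The general case}\label{parproof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f\neq 0$. Removing a square factor from $f$ does not increase its degree, and preserves positive semidefiniteness by continuity. Positive constants are squares. We may thus assume that $f$ is squarefree and nonconstant. As it does not change sign, its degree is $2m$ with $1\leq m\leq n$, and section \ref{s3} applies.

One has $\pi_*\cO_Y=\cO_{\PP^n}\oplus\cO_{\PP^n}(-m)$. The Hilbert polynomial of $Y_{\C}$ for the ample line bundle $\pi^*\cO_{\PP^n}(1)$ is therefore
$$\binom{N+n}{n}+\binom{N-m+n}{n}=\frac{2}{n!}N^n+\frac{n+1-m}{(n-1)!}N^{n-1}+O(N^{n-2}).$$
Its second coefficient is positive because $m\leq n$. By Lemma \ref{cover} (i) and Propositions \ref{unram} and \ref{vanish}, the class $\gamma$ is zero.

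It follows that $\gamma_0$ vanishes on a dense Zariski open subset of $U_{0,\C}$. After intersecting this subset with its conjugate, we may assume that it is of the form $V_{\C}$ with $V\subset U_0$. Proposition \ref{transfer} then shows that $\omega^n$ vanishes in $H^n(V)$, hence in $H^n(\R(Y))$. By Theorem \ref{milnor} (ii), $\varphi$ is isotropic over $\R(Y)=K(\sqrt{-f})$.

The end of the argument goes back to Pfister \cite{PfisterStufe}. Write $\varphi(u+\sqrt{-f}\,v)=0$ with $u,v\in K^{2^n}$ not both zero. Then $u$ and $v$ are orthogonal and $\varphi(u)=f\varphi(v)$. As $\varphi$ is anisotropic over $K$, the element $c:=\varphi(v)$ is nonzero, and $\varphi$ contains $c\langle 1,f\rangle$. Since $c\varphi\simeq\varphi$, it also contains $\langle 1,f\rangle$. By Witt cancellation, $f$ is a sum of $2^n-1$ squares in $K$.
\end{proof}

\subsection{An elementary argument when $d\leq 2n-2$}\label{parelem}

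In this range one can avoid cohomology altogether, and only the degree in one variable matters. We use Gram matrices as in \cite{CLR} to pass to sums of squares of linear forms, a subject studied in \cite{BLOP}. Two classical theorems are needed.
\begin{itemize}
\item (Cassels, see \cite[Chapter IX, \S 1]{Lam}.) If $k$ is a field of characteristic $0$, an element of $k[t]$ that is a sum of squares in $k(t)$ is a sum of squares in $k[t]$.
\item (Pfister, see \cite[Chapter 6, \S 3]{Pfisterbook}.) If $k$ has transcendence degree $j$ over $\R$, every $j$-fold Pfister form over $k$ represents every nonzero sum of squares in $k$.
\end{itemize}

\begin{prop}\label{elementary}
Let $n\geq 1$. A positive semidefinite $f\in\R[X_1,\dots,X_n]$ whose degree in $X_n$ is at most $2n-2$ is a sum of $2^n-1$ squares in $K$.
\end{prop}

\begin{proof}
Set $k:=\R(X_1,\dots,X_{n-1})$ and $t:=X_n$. By the theorems of Artin and Cassels, $f$ is a sum of squares of elements of $k[t]$. These have degree $\leq n-1$ because $k$ is formally real. Hence $f=Q(1,t,\dots,t^{n-1})$, where $Q$ is a sum of squares of linear forms in $n$ variables over $k$. Diagonalizing $Q$ gives
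$$f=a_1g_1^2+\dots+a_ng_n^2,$$
where the $a_l$ are nonzero sums of squares in $k$ and the $g_l\in k[t]$ may be zero.

Consider $\psi:=\langle 1,a_1\rangle\otimes\dots\otimes\langle 1,a_n\rangle$. If $\rho$ is the product of all its factors but the $l$-th, then $\rho$ represents $a_l$ by Pfister's theorem, so $a_l\rho\simeq\rho$. We may thus replace $a_l$ by $1$ without changing the isometry class of $\psi$. Doing so for $l=1,\dots,n$ in turn shows that $\psi\simeq\varphi$. Therefore $\varphi$ contains $\langle 1,a_1,\dots,a_n\rangle$. By Witt cancellation, the sum of $2^n-1$ squares contains $\langle a_1,\dots,a_n\rangle$, and so represents $f$ over $K$.
\end{proof}

\end{document}
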